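\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Ndim}{\operatorname{Ndim}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}

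\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim*}{Claim}

\begin{document}

\title{Sharp bounds in $p$-adic Nori theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calG$ be a closed subgroup of $\GL_n(\bbZ_p)$ whose Zariski closure $G$ has no toric part and has dimension equal to the Nori dimension of $\calG$. Larsen proved that for large $p$ the index of $\calG$ in $G(\bbQ_p)\cap\GL_n(\bbZ_p)$ is bounded in terms of $n$. We show that $p\ge n+2$ suffices. For $p\ge n+3$, apart from three pairs $(n,p)$, the index is prime to $p$ and at most exponential in $n$, and it is at most $2^{n-1}$ if $G$ has no small simple factor. The condition $p\ge n+3$, the three exceptions, the exponential growth, and the bound $2^{n-1}$ are all sharp.
\end{abstract}

\maketitle

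In \cite{No}, Nori attached a connected algebraic group to each subgroup of $\GL_n(\bbF_p)$. Larsen \cite{La} called its dimension the \emph{Nori dimension} and used it to recognize large compact $p$-adic groups from their reductions. Let $\calG$ be a closed subgroup of $\GL_n(\bbZ_p)$, let $G$ be its Zariski closure, and let $\calH=G(\bbQ_p)\cap\GL_n(\bbZ_p)$. By \cite[Theorem~7]{La}, if $p$ exceeds a constant $A_n$, the Nori dimension of the reduction of $\calG$ is at most $\dim G$. When equality holds, $\calG$ is open in $\calH$ and $G/G^\circ$ has order prime to $p$; if also the radical of $G^\circ$ is unipotent, $[\calH:\calG]$ is at most a constant $C_n$. These constants come from Nori's theorems and from Noetherian induction, and they are not explicit. Finis and Lapid \cite{FL} later extended Nori's correspondence to $\bbZ_p$, again for sufficiently large $p$. For finite groups acting semisimply, Guralnick, Herzig, Taylor, and Thorne \cite[Proposition~7]{GHTT} gave a substitute for Nori's theorem which applies when $p\ge 2n+2$. We know of no earlier estimate for $A_n$ or $C_n$.

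Our main result, Theorem~\ref{main}, shows that one can take $A_n=n+1$. No further odd prime can be admitted: the Nori dimension is defined for $p\ge n$, and for odd $p\in\{n,n+1\}$ a subgroup of order $p$ in $\GL_n(\bbZ_p)$ has Nori dimension $1$. Call the pair $(n,p)$ \emph{exceptional} if
$$p=n+2\qquad\text{or}\qquad (n,p)\in\{(4,7),\,(7,11),\,(8,11)\}.$$
For all other pairs with $p\ge n+2$, equality of dimensions forces $\calG$ to contain every pro-$p$ subgroup of $\calH$, whatever the radical may be. If the radical is unipotent, we obtain
$$[\calH:\calG]\le 2^{n-1}c^{s},$$
where $s$ counts the simple factors of $G$ which fix a subspace of codimension less than $n_0$, and $c$ and $n_0$ are absolute constants. The value $2^{n-1}$ is attained for every $n\ge 3$; it is also Nori's bound over $\bbF_p$ \cite[Remark~3.6]{No}. The factor $c^s$ cannot be omitted, and the best constant $C_n$ for non-exceptional primes satisfies
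$$24^{\lfloor n/4\rfloor}\le C_n\le (2c)^n.$$
We have not determined the best base for this exponential; in particular, we do not know whether $C_n\le 24^{n/4}$. The constants $c$ and $n_0$ are effective, but we do not try to make them small. The classification of finite simple groups enters through \cite{BZ}, \cite{Co}, and \cite{Gu}.

From now on, $n\ge 2$ and $p\ge n+2$, so $p\ge 5$, and $k$ is an algebraic closure of $\bbF_p$. For a finite group $\Gamma$, we write $O_p(\Gamma)$ for its largest normal $p$-subgroup and $\Gamma^+$ for the subgroup generated by its elements of $p$-power order. If $\Gamma\subset\GL_n(\bbF_p)$, its \emph{envelope} $\hat\Gamma$ is the connected $\bbF_p$-group generated by the one-parameter groups $t\mapsto\exp(t\log u)$, where $u\in\Gamma$ is unipotent and both series are truncated after degree $n-1$. The Nori dimension of $\Gamma$ is $\Ndim(\Gamma):=\dim\hat\Gamma$.

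As $n<p$, the Lazard correspondence \cite{Lz} applies to unitriangular matrices. Thus the exponential of a Lie algebra of strictly triangular matrices over $k$ is a connected algebraic group, the logarithm of a $p$-subgroup $P\subset\GL_n(\bbF_p)$ is a Lie algebra over $\bbF_p$, and ideals correspond to normal subgroups. In particular,
$$\hat P=\exp(k\otimes\log P),\qquad \hat P(\bbF_p)=P,\qquad \dim\hat P=\log_p|P|.$$

Given a flag $\bbF_p^n=V_0\supsetneq V_1\supsetneq\cdots\supsetneq V_l=0$, we put $\gr V=\bigoplus V_a/V_{a+1}$ and
$$\fr_d:=\{x\in M_n(\bbF_p)\mid xV_a\subset V_{a+d}\text{ for all }a\},$$
where $V_a=V_0$ for $a<0$ and $V_a=0$ for $a>l$. Note that $\fr_{1-n}=M_n(\bbF_p)$.

\begin{lem}\label{split}
Every subgroup $\Gamma$ of $\GL_n(\bbF_p)$ is a semidirect product $O_p(\Gamma)\rtimes\Gamma_0$ in which $\Gamma_0$ acts semisimply on $\bbF_p^n$.
\end{lem}

\begin{proof}
Take for the flag a composition series, with factors $E_a$. Then $\Delta:=\Gamma/O_p(\Gamma)$ acts faithfully on $\gr V$. We use two theorems about modules in characteristic $p$. By Serre \cite{Se}, the tensor product of two semisimple modules whose dimensions add up to less than $p+2$ is semisimple. By Guralnick \cite[Theorem~A]{Gu}, a faithful module of dimension at most $p-2$ for a finite group with trivial $O_p$ is semisimple. For $a\ne b$, the first shows that $\Hom(E_a,E_b)$ is a semisimple $\Delta$-module. The second, applied to the direct sum of an extension of $E_a$ by $E_b$ with the remaining factors, shows that $H^1(\Delta,\Hom(E_a,E_b))=0$. So for $d\ge1$, every quotient of the $\Delta$-module $\fr_d/\fr_{d+1}$ has trivial $H^1$.

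Let $\Gamma_0$ be a minimal subgroup of $\Gamma$ mapping onto $\Delta$, and let $U_0=\Gamma_0\cap O_p(\Gamma)$. A splitting of the flag gives a block diagonal representation $\sigma$ of $\Delta$. Suppose that $g\equiv\sigma(g)\pmod{\fr_d}$ for all $g\in\Gamma_0$, as is true for $d=1$. Then $\xi(g):=g\sigma(g)^{-1}-1$ is a cocycle $\Gamma_0\to\fr_d/\fr_{d+1}$, and $\xi(U_0)$ is a submodule. Modulo this submodule, $\xi$ is inflated from $\Delta$ and is therefore a coboundary. After changing the splitting by an element of $1+\fr_d$, we may assume $\xi(\Gamma_0)=\xi(U_0)$. The subgroup $\xi^{-1}(0)$ now maps onto $\Delta$, so $\xi=0$ by minimality. By induction on $d$, there is a splitting for which $g=\sigma(g)$ on $\Gamma_0$.
\end{proof}

\begin{defn}
A subgroup $\Gamma\subset\GL_n(\bbF_p)$ is \emph{of Lie type} if $\Gamma^+/O_p(\Gamma)$ is the quotient of $S(\bbF_p)$ by a central subgroup for some simply connected semisimple $\bbF_p$-group $S$, possibly trivial.
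\end{defn}

Since $p\ge5$, for each $\bbF_p$-simple factor $S_j$ of $S$ the group $S_j(\bbF_p)$ is quasisimple with center of order prime to $p$. The following is an explicit form of Nori's theorem. Our treatment of the semisimple part follows \cite[Lemma~5 and Proposition~7]{GHTT}.

\begin{prop}\label{nori}
If $\Gamma$ is of Lie type, then
$$\Ndim(\Gamma)=\dim S+\log_p|O_p(\Gamma)|,\qquad \Gamma^+=\hat\Gamma(\bbF_p)^+.$$
If $(n,p)$ is not exceptional, every subgroup of $\GL_n(\bbF_p)$ is of Lie type.
\end{prop}

\begin{proof}
We may assume $\Gamma=\Gamma^+$. Write $\Gamma=U\rtimes\Gamma_0$ as in Lemma~\ref{split}. By Steinberg \cite[Theorem~13.3]{St}, restriction is a bijection from the restricted irreducible representations of $S_k$ to the irreducible representations of $S(\bbF_p)$ over $k$. Thus $S(\bbF_p)\to\Gamma_0$ extends uniquely to a direct sum $\sigma\colon S_k\to\GL_n$ of restricted irreducible representations. By uniqueness $\sigma$ is defined over $\bbF_p$. Its kernel is finite, since no $S_j(\bbF_p)$ acts trivially.

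By Premet \cite{Pr}, for $p\ge5$ a restricted irreducible representation has the same set of weights as its counterpart in characteristic zero. Root strings of weights are therefore unbroken and have at most $n$ elements. Hence the divided powers of order $\ge n$ of a root vector $e_\alpha$ act as zero, and $\sigma$ maps the corresponding root group to $t\mapsto\exp(t\,d\sigma(e_\alpha))$.

Let $N$ be the unipotent radical of a Borel $\bbF_p$-subgroup of $S$. The group $\exp(d\sigma(\Lie N))$ contains $\sigma(N)$, so by dimension the two are equal. This group then contains the envelope of $P_0:=\sigma(N(\bbF_p))$, so $\hat P_0=\sigma(N)$, again by dimension. The Sylow $p$-subgroups of $\Gamma$ are the groups $UP_0$, and the envelope of $UP_0$ is $\hat U\rtimes\hat P_0$. As $N$ varies, these envelopes generate $\hat\Gamma$. So $\hat U$ is normal in $\hat\Gamma$, and
\begin{equation}\label{envelope}
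\hat\Gamma=\hat U\,\sigma(S).
\end{equation}
Thus $S\to\hat\Gamma/\hat U$ is an isogeny, which gives the dimension formula. It is bijective on unipotent $k$-points, hence on unipotent $\bbF_p$-points. As $\hat U(\bbF_p)=U$, it follows that $\hat\Gamma(\bbF_p)^+=\Gamma$.

For the last assertion we use the theorem of Blau and Zhang \cite{BZ}, in the form \cite[Theorem~2.1]{GHT}: a finite irreducible subgroup of $\GL_d(k)$, $1<d\le p-3$, generated by elements of $p$-power order is, modulo its center, a product of simple groups of Lie type in characteristic $p$, unless it is $2A_7$ with $(d,p)=(4,7)$ or $J_1$ with $(d,p)=(7,11)$. Apply this to the irreducible summands of $k^n$ under $\Gamma_0$. If $(n,p)$ is not exceptional, we find that $\Gamma_0/Z(\Gamma_0)$ is a subdirect product of such simple groups, and hence a direct product of them. As $Z(\Gamma_0)$ has order prime to $p$ and $\Gamma_0=\Gamma_0^+$, the group $\Gamma_0$ is perfect. For $p\ge5$, the universal central extension of $\Gamma_0/Z(\Gamma_0)$ has the form $S(\bbF_p)$ \cite[\S6.1]{GLS}.
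\end{proof}

We turn to closed subgroups $\calG\subset\GL_n(\bbZ_p)$. A bar denotes reduction modulo $p$, and $\Ndim(\calG):=\Ndim(\bar\calG)$. We call $g$ \emph{residually unipotent} if $\bar g$ is unipotent. Such elements of $\calG$ generate the inverse image $\calG^+$ of $\bar\calG^+$. Let $F_m\calG$ be the kernel of reduction modulo $p^m$. For $m\ge1$, the map $1+p^mx\mapsto\bar x$ identifies $\gr_m\calG:=F_m\calG/F_{m+1}\calG$ with a subspace of $M_n(\bbF_p)$. These subspaces increase with $m$, and for large $m$ their dimension is the dimension $\dim\calG$ of $\calG$ as a $p$-adic Lie group.

As in \cite[Lemma~6]{La}, we produce elements of $\gr_1\calG$ by taking $p$th powers. When $p<2n$, the logarithm need not commute with reduction, but its leading term does.

\begin{lem}\label{log}
Let $g\in\calG$ be residually unipotent. Then $X:=\log g$ converges in $M_n(\bbZ_p)$, and $\exp(tX)$ has entries in the ring $\bbZ_p\langle t\rangle$ of restricted power series. Moreover:
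\begin{enumerate}
\item $\bar X\in\gr_1\calG$.
\item If an algebraic $\bbQ_p$-subgroup $K\subset\GL_n$ contains a positive power of $g$, then $\exp(tX)$ is a point of $K^\circ$. In particular, $g\in K^\circ(\bbQ_p)$ and $X\in\Lie K$.
\item If $\bar g-1\in\fr_d$ for some flag and some $d\ge1$, then $\bar X\equiv\bar g-1\pmod{\fr_{d+1}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N=g-1$, so $p$ divides $N^n$. As $\lfloor (j-1)/n\rfloor\ge v_p(j)$, the series $\sum_{j\ge1}(-N)^{j-1}/j$ has integral terms, and it converges. Its product with $N$ is $X$, so $X$ is integral and $p$ divides $X^n$. The valuation of $X^j/j!$ is thus at least $\lfloor j/n\rfloor-\lfloor j/(p-1)\rfloor$, which is non-negative and tends to infinity. The eigenvalues of $N$ have valuation at least $1/n>1/(p-1)$, so $\exp(tX)=g^t$ for $t\in\bbZ$. In particular $g^p\equiv1+pX\pmod{p^2}$, which is (1). If $f$ is a polynomial vanishing on $K^\circ$, then $f(\exp(tX))$ has infinitely many zeros in $\bbZ_p$ and vanishes by Strassmann's theorem. This gives (2).

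For (3), consider the terms $N^j/j$ with $j\ge2$. If $p\nmid j$, the reduction lies in $\fr_{2d}$. If $j=ap$ with $a\ge2$, it is zero, since $\lfloor j/n\rfloor\ge a>v_p(j)$. For $j=p$, write $N=x+py$, where $x$ and $y$ are integral and $x$ is nilpotent. Then
$$N^p/p\equiv\sum_{a+b=p-1}x^ayx^b\pmod p.$$
The reduction of the right side lies in $\fr_{(p-1)d+1-n}$, which is contained in $\fr_{d+1}$ because $p\ge n+2$.
\end{proof}

Let $G$ be any algebraic $\bbQ_p$-subgroup of $\GL_n$, and put $\calH=G(\bbQ_p)\cap\GL_n(\bbZ_p)$. The schematic closure of $G$ is compared with Nori's envelope, for large $p$, in \cite{La} and \cite{CHT}. We use instead its group smoothening $\bfG$ \cite[\S7.1, Theorem~5]{BLR}. This is a smooth affine $\bbZ_p$-group with generic fiber $G$, together with a homomorphism to $\GL_n$ which identifies $\bfG(\calO)$ with $G(\calO[1/p])\cap\GL_n(\calO)$ for every finite unramified extension $\calO$ of $\bbZ_p$. By Hensel's lemma, $\calH=\bfG(\bbZ_p)$ maps onto $\bfG(\bbF_p)$, and the kernel lies in $F_1\calH$. Let $\rho\colon\bfG_{\bbF_p}\to\GL_n$ be the map on special fibers, $H$ the identity component of $\bfG_{\bbF_p}$, $R$ its unipotent radical, and $S$ the simply connected cover of the derived group of $H/R$.

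\begin{lem}\label{model}
The group $\calH^+$ is the inverse image of $H(\bbF_p)^+$. If $g\in\calH$ is residually unipotent, then $\overline{\log g}\in d\rho(\Lie H)$.
\end{lem}

\begin{proof}
Let $X=\log g$, and let $f$ be a regular function on $\bfG$. By Lemma~\ref{log}, $f(\exp(tX))$ is an element of $\bbZ_p\langle t\rangle[1/p]$ which takes integral values on every $\calO$. Its coefficients are therefore integral; otherwise, rescaling and reducing would give a non-zero polynomial vanishing on $k$. So $\exp(tX)$ is a $\bbZ_p\langle t\rangle$-point of $\bfG$. It reduces to a morphism $\gamma\colon\bbA^1\to\bfG_{\bbF_p}$ with $\gamma(0)=1$, which must take values in $H$. Now $\bar X=d\rho(\gamma'(0))$, and the image $\gamma(1)$ of $g$ is an element of $p$-power order in $H(\bbF_p)$. Conversely, every lift of such an element is residually unipotent.
\end{proof}

Fix a composition series of $\bbF_p^n$ under $\bfG_{\bbF_p}$. Then $R$ acts trivially on $\gr V$, so $S$ acts on it. Let $S'$ be the product of those $\bbF_p$-simple factors $S_j$ of $S$ for which $S_j(\bbF_p)$ acts non-trivially, and let $U=\rho(R(\bbF_p))$. By Lemma~\ref{model}, $\bar\calH^+/U$ is a quotient of $S(\bbF_p)$. It has no non-trivial normal $p$-subgroup, so it acts faithfully on $\gr V$ and is the quotient of $S'(\bbF_p)$ by a central subgroup.

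\begin{prop}\label{span}
Let $\calK$ be a closed subgroup of $\calH$ such that $\bar\calK^+U=\bar\calH^+$. Then
$$\Ndim(\calK)=\dim S'+\log_p|\bar\calK\cap U|.$$
The matrices $\overline{\log g}$, for $g\in\calK$ residually unipotent, span a subspace $\fs\subset\gr_1\calK$ of dimension at least $\Ndim(\calK)$. The hypothesis holds whenever $\calK\supset[\calH^+,\calH^+]$.
\end{prop}

\begin{proof}
The group $\bar\calK$ is of Lie type, so the formula follows from Proposition~\ref{nori}. The last assertion holds because $\bar\calH^+/U$ is perfect and generated by elements of $p$-power order.

Let $U_d=\bar\calK\cap U\cap(1+\fr_d)$ for $d\ge 1$. By Lemma~\ref{log}(3), $u\mapsto u-1$ embeds $U_d/U_{d+1}$ in the image of $\fs\cap\fr_d$ in $\fr_d/\fr_{d+1}$. Therefore
$$\dim(\fs\cap\fr_1)\ge\log_p|\bar\calK\cap U|.$$
It remains to show that the image $\fs'$ of $\fs$ in $\fr_0/\fr_1\subset\End(\gr V)$ has dimension at least $\dim S'$.

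As $\fs$ is normalized by $\bar\calK$, Lemma~\ref{model} shows that $\fs'$ is a subquotient of the $S(\bbF_p)$-module $\Lie(H/R)$. Apart from trivial ones, the composition factors of this module are those of $\bigoplus_j\Lie S_j$. Let $S_j\subset S'$. Its geometric simple factors act non-trivially in dimension $n<p$, so they are not of type $A_r$ with $p\mid r+1$. As $p\ge5$, their adjoint representations are irreducible and restricted. They are distinct and are permuted transitively by Frobenius, so by Steinberg's theorem $\Lie S_j$ is an irreducible $\bbF_p[S_j(\bbF_p)]$-module. Since $S_j(\bbF_p)$ is perfect, $\Lie S_j$ is a composition factor of $\fs'$ as soon as $S_j(\bbF_p)$ acts non-trivially on $\fs'$.

To see that it does, choose $u\in S_j(\bbF_p)$ of $p$-power order acting non-trivially on some $E=V_a/V_{a+1}$, and a residually unipotent $g\in\calK$ acting on $\gr V$ as $u$. Let $x$ and $z$ be the endomorphisms of $E$ induced by $u-1$ and $\overline{\log g}$. Refine the flag by the images of the powers of $u-1$ on each factor. For the refined flag, Lemma~\ref{log}(3) gives $(z-x)x^iE\subset x^{i+2}E$. By descending induction $zx^iE=x^{i+1}E$, so $z^iE=x^iE$ for all $i$. If $S_j(\bbF_p)$ commuted with $z$, it would preserve these subspaces. Being generated by the conjugates of $u$, it would act on $E$ through a $p$-group, hence trivially, contrary to the choice of $E$.
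\end{proof}

We will bound $[\calH:\calH^+]$ by means of a volume estimate in characteristic zero. For a subgroup $M\subset\GL_n(\bbC)$, let $\Span M$ denote its linear span in $M_n(\bbC)$.

\begin{defn}
Let $T\subset\GL_n(\bbC)$ be a torus with weights $\chi_1,\ldots,\chi_n$. Give its cocharacter lattice $Y$ the quadratic form $\sum_a\langle\chi_a,y\rangle^2$, with Gram determinant $\disc Y$, and set
$$\nu(T):=\bigl(2^{\dim T}\disc Y\bigr)^{1/2}.$$
If $M\subset\GL_n(\bbC)$ is an algebraic group whose identity component is a torus, set $\nu(M):=|M/M^\circ|\,\nu(M^\circ)$.
\end{defn}

Thus $\nu(M)$ is $2^{(\dim M)/2}$ times the volume of a maximal compact subgroup of $M$.

\begin{lem}\label{toral}
If $M$ is an algebraic subgroup of a torus $T\subset\GL_n(\bbC)$ and $\Span M\cap\Lie T=\Lie M$, then $\nu(M)\le\nu(T)$.
\end{lem}

\begin{proof}
Take $T$ to be diagonal. Then $\Span M$ consists of the diagonal matrices with $x_a=x_b$ whenever $\chi_a$ and $\chi_b$ agree on $M$. By hypothesis, we can choose $e=\dim T-\dim M$ of these equations which cut out $\Lie M$ in $\Lie T$. The corresponding forms $x_a-x_b$ define a surjection $\psi\colon Y_\bbR/Y\to\bbR^e/\bbZ^e$, whose kernel contains the maximal compact subgroup of $M$ with finite index. The volume of $\ker\psi$ is $J\sqrt{\disc Y}$, where $J^2$ is the Gram determinant of the $e$ forms on $Y_\bbR$. Each form has length at most $\sqrt2$, so $J\le2^{e/2}$ by Hadamard's inequality.
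\end{proof}

\begin{prop}\label{volume}
There are absolute constants $n_0$ and $c\ge1$ with the following property. Let $G\subset\GL_n(\bbC)$ be connected and semisimple, and let $s$ be the number of its almost simple factors whose fixed space in $\bbC^n$ has codimension less than $n_0$. Let $M\subset G$ be the product of a torus $M^\circ$ and a finite group $\Gamma_0$ normalizing it. If $\Span M\cap\Lie G=\Lie M$, then
$$\nu(M)\le2^{n-1}c^s.$$
\end{prop}

\begin{proof}
Let $G_i$ be the almost simple factors of $G$, and $\prod\tilde G_i$ its simply connected cover. Let $r_i$ be the rank of $G_i$, $n_i$ the codimension of its fixed space, and $\nu_i$ the value of $\nu$ on its maximal tori. Decompose $V=\bbC^n$ into irreducible $G$-modules, which we call \emph{summands}.

Fix a large absolute constant $m_0$. Call $i$ \emph{standard} if $\tilde G_i$ is $\SL_m$, $\Sp_m$, or $\mathrm{Spin}_m$ with $m=m_i\ge m_0$ and $n_i<m^2/4$. By Weyl's dimension formula, the only non-trivial irreducible representations of $\tilde G_i$ of dimension less than $m^2/4$ are then the natural module $V_i=\bbC^m$ and its dual. So $G_i$ is $\SL_m$, $\Sp_m$, or $\SO_m$, and $n_i=e_im_i$ for an integer $e_i<m_i$. Two standard factors $G_i$ and $G_{i'}$ cannot both act non-trivially on one summand, since that would give $e_i\ge m_{i'}$ and $e_{i'}\ge m_i$. Call a standard index \emph{isolated} if $e_i=1$. In that case, after dualizing $V_i$ if necessary, $V_i$ is a summand on which the other factors act trivially. If $i$ is not standard, then $r_i=O(\sqrt{n_i})$. Here and below, implied constants are absolute.

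\begin{claim*}
If $\Gamma\subset G$ is finite and the Lie algebra $\Span\Gamma\cap\Lie G$ is abelian, then some maximal torus $T$ of $G$ satisfies $[\Gamma:\Gamma\cap T]\le\prod j_i$. Here $j_i=\exp(O(r_i\log 2r_i))$ if $i$ is not standard, and for standard $i$ the value of $j_i$ is as follows:
$$\begin{array}{c|ccc}
&\SL_m&\Sp_m&\SO_m\\ \hline
e_i=1&1&2^{m/4}&2^{\lceil m/2\rceil-1}\\
e_i\ge2&1.7^m&1.7^m&2.04^m
\end{array}$$
\end{claim*}

Let $\Phi$ be the inverse image of $\Gamma$ in $\prod\tilde G_i$. We repeatedly replace $\Phi$ by subgroups until each of its projections lies in a maximal torus, a condition which is insensitive to isogeny. We need two observations.

(a) \emph{Let $I$ be a set of standard indices and $\Psi\subset\Phi$ a subgroup. Suppose that on each summand on which some $G_i$, $i\in I$, acts non-trivially, $\Psi$ acts through its projection to $\tilde G_i$, and that on every other summand it acts through an abelian group. Then every irreducible $\Psi$-submodule $E$ of a $V_i$, $i\in I$, is either of dimension $1$ or orthogonal of dimension $2$.}

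Indeed, suppose $\dim E>1$. Let $\fa$ consist of the elements of the group algebra of $\Psi$ which are negated by the anti-involution $g\mapsto g^{-1}$, have trace zero on $E$, and annihilate all irreducible modules other than $E$ and $E^*$. This is a Lie algebra, isomorphic to $\mathfrak{sl}(E)$, $\mathfrak{sp}(E)$, or $\mathfrak{so}(E)$ according as $E$ is not self-dual, symplectic, or orthogonal. For each $i\in I$, an element $x\in\fa$ acts on $V_i$ by some $x_i\in\Lie G_i$, and on $V_i^*$ by the negative transpose of $x_i$. It annihilates all one-dimensional modules, so it acts on $V$ as $\sum_{i\in I}x_i\in\Lie G$. As $E$ or $E^*$ occurs in $V$, this embeds $\fa$ in $\Span\Gamma\cap\Lie G$. Hence $\fa$ is abelian, so $\fa=\mathfrak{so}_2$.

(b) \emph{Let $i$ be standard. Suppose that every irreducible $\Phi$-submodule of $V_i$ is a line, or a plane in which $\Phi$ permutes two lines, and that there are $t$ isomorphism classes of such planes. Then $\Phi$ has a subgroup projecting into a maximal torus of $G_i$ whose index is at most $2^t$ for $\SL_m$ and $\Sp_m$, and at most $2^{\lceil m/2\rceil-1}$ for $\SO_m$.}

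For the first case, note that finite abelian subgroups of $\SL_m$ and $\Sp_m$ lie in maximal tori. For $\SO_m$, write $V_i$ as an orthogonal sum of non-degenerate irreducible submodules and hyperbolic modules $E\oplus E^*$. Pair the non-degenerate lines into planes, with one left over if $m$ is odd. It suffices to impose determinant $1$ on these planes and on the irreducible non-degenerate planes, and to require that each of the two lines be preserved in each two-dimensional $E$. There are at most $\lfloor m/2\rfloor$ conditions, each of index at most $2$. If there are $m/2$ of them, all are determinant conditions, and one is redundant. This proves (b).

We first treat the non-standard indices. By Collins \cite{Co}, for $d\ge71$ every finite subgroup of $\GL_d(\bbC)$ has an abelian subgroup of index at most $(d+1)!$. Each $G_i$ is isogenous to a linear group of degree $O(r_i)$, and a finite abelian subgroup of a connected reductive group normalizes a maximal torus \cite{BS}. The Weyl group has order $\exp(O(r_i\log2r_i))$. So at the cost of a factor $j_i$ for each non-standard $i$, we may assume that the corresponding projections of $\Phi$ lie in tori.

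Let $\Psi$ be the kernel of the projection of $\Phi$ to the product of the non-standard $\tilde G_i$. Then $\Phi/\Psi$ is abelian, and (a) applies with $I$ the set of all standard indices. Let $i$ be standard but not isolated, and write $m_i=a+b$, where $a$ and $b$ are the total dimensions of the $\Psi$-constituents of $V_i$ of dimension $1$ and $2$ respectively. Since $\Phi/\Psi$ is abelian, each irreducible $\Phi$-constituent of $V_i$, of dimension $d$ say, is induced from a $\Psi$-irreducible module for a subgroup containing $\Psi$ \cite[Theorem~6.22]{Is}. This subgroup is normal, of index $d$ or $d/2$. As $q\le3^{q/3}$ for positive integers $q$, the intersection of these subgroups has index at most $3^{a/3+b/6}$. We pass to the intersection for all such $i$ at once. Every irreducible $\Phi$-submodule of $V_i$ is now irreducible under $\Psi$. If it is a plane, $\Phi$ permutes the two isotropic lines of its $\Psi$-invariant quadratic form. So (b) applies with $t\le b/2$. The total cost for $i$ is at most $j_i$, because
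$$3^{1/3}<3^{1/6}2^{1/2}<1.7,\qquad 3^{1/3}2^{1/2}<2.04.$$

Next, (a) applies to $\Psi=\Phi$ and the set of isolated indices. We use (b) on the isolated orthogonal and symplectic factors. In the symplectic case $t\le m/4$, since an orthogonal constituent of a symplectic module has even multiplicity.

Only the isolated special linear factors remain, and $\Phi$ now acts through an abelian group on all summands but theirs. Suppose one of the remaining $V_i$ had an irreducible $\Phi$-submodule $E$ of dimension greater than $1$. The traceless elements of the factor $\End E$ of the group algebra of $\Phi$ would then act on $V$ as elements of $\Lie G$, giving a copy of $\mathfrak{sl}(E)$ in $\Span\Gamma\cap\Lie G$. This is impossible, so the remaining projections are abelian and lie in tori. The claim is proved.

Let $\ell>\prod j_i$ be a prime so large that distinct weights of $M^\circ$ on $V$ stay distinct on the $\ell$-torsion subgroup $M^\circ[\ell]$. Then $M^\circ[\ell]$ and $M^\circ$ have the same span. Apply the claim to $\Gamma=\Gamma_0M^\circ[\ell]$. The resulting torus $T$ contains $M^\circ[\ell]$, so it commutes with $M^\circ$ and therefore contains it. Lemma~\ref{toral}, applied to $M\cap T$, gives
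$$\nu(M)\le[\Gamma:\Gamma\cap T]\,\nu(T)\le\prod_i j_i\nu_i.$$
For the second inequality, we use that the cocharacter lattices of the factors are mutually orthogonal and span a sublattice of finite index in that of $T$.

Define $w_i$ to be $n_i$ if $i$ is isolated, $0.9n_i$ if $i$ is standard but not isolated, and $n_i/(10\log_2n_i)$ otherwise. On a summand of dimension $d>1$, at most $\log_2d$ factors act non-trivially; each has $n_i\ge d$, and at most one is standard. Since $n_i$ is the sum of the dimensions of the summands on which $G_i$ acts non-trivially, it follows that $\sum w_i\le n$. It is therefore enough to show that every $i$ satisfies either $j_i\nu_i\le2^{w_i-1}$, or $n_i<n_0$ and $j_i\nu_i\le c$.

For standard $i$, we have $\nu_i^2=(2e_i)^{m-1}m$ for $\SL_m$, and $\nu_i^2=(4e_i)^{\lfloor m/2\rfloor}$ for $\Sp_m$ and $\SO_m$. If $e_i=1$, the table gives $j_i\nu_i\le2^{m-1}$. If $e_i\ge2$, then $1.7(2e_i)^{1/2}$ and $2.04(4e_i)^{1/4}$ are both at most $3.44^{e_i/2}$. As $3.44<2^{1.8}$, for $m_0$ large enough we get
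$$j_i\nu_i\le\sqrt m\cdot3.44^{n_i/2}\le2^{0.9n_i-1}.$$
For non-standard $i$, every coroot has squared length at most $n_i^3$, so $\nu_i^2\le(2n_i^3)^{r_i}$ by Hadamard's inequality. Hence $\log_2(j_i\nu_i)=O(\sqrt{n_i}\log n_i)$. This is at most $w_i-1$ once $n_i$ is at least a suitable $n_0$, and it is bounded for $n_i<n_0$.
\end{proof}

For any linear algebraic group $G\subset\GL_n$ in characteristic zero, let $s(G)$ be the number $s$ attached to the derived group of a Levi subgroup of $G^\circ$ over the algebraic closure. Always $s(G)\le n$. We have $s(G)=0$ if every simple factor has rank at least $n_0$, and also if $n\ge n_0$ and $G^\circ$ is absolutely irreducible.

The next lemma supplies a lower bound for $\nu$.

\begin{lem}\label{bases}
Let $W$ be the Weyl group of a root system which spans a $\bbQ$-vector space $X$ and has irreducible components of ranks $r_j$. Every finite $W$-stable spanning subset of $X$ contains at least $\prod(r_j+1)$ bases of $X$.
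\end{lem}

\begin{proof}
The space $X$ is a sum of distinct irreducible $W$-modules $X_j$ of dimensions $r_j$. A non-zero orbit $O$ in the given set spans $X'=\bigoplus_{j\in J}X_j$ for some $J$. It is a product of orbits $O_j$, each of which spans $X_j$ and has sum zero, so $|O|\ge\prod_{j\in J}(r_j+1)$. By induction applied to $X/X'$, it suffices to find $|O|$ bases of $X'$ in $O$.

Fix one basis $I\subset O$. Form a graph on $O$ by joining $y\notin I$ to $x\in I$ when the $x$-coordinate of $y$ is non-zero. As the elements of $O$ are non-zero and have sum zero, every component has at least two vertices. A component with $v$ vertices has at least $v-1$ edges. Exchanging $x$ for $y$ along at most one edge in each component gives distinct bases, and their number is at least $\prod v\ge\sum v=|O|$.
\end{proof}

\begin{prop}\label{index}
Let $G\subset\GL_n$ be a connected $\bbQ_p$-group whose radical is unipotent, and let $\calH=G(\bbQ_p)\cap\GL_n(\bbZ_p)$. If $\Ndim(\calH)=\dim G$, then $[\calH:\calH^+]\le2^{n-1}c^{s(G)}$.
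\end{prop}

\begin{proof}
Use the notation $\bfG$, $\rho$, $H$, $R$, $S$ introduced above, and let $L=\Lie G\cap M_n(\bbZ_p)$. Apply Proposition~\ref{span} to $\calK=\calH$. It gives $\dim G\le\dim S+\dim R$, so $H/R$ is semisimple. It also gives $\dim\fs\ge\dim G$. By Lemmas~\ref{log} and~\ref{model}, $\fs$ lies in both $\bar L$ and $d\rho(\Lie H)$, so
\begin{equation}\label{iso}
d\rho\colon\Lie H\to\bar L\quad\text{is an isomorphism.}
\end{equation}

Let $\Pi=\bfG(\bbF_p)/H(\bbF_p)$, which has order prime to $p$ by Lemma~\ref{model}. Let $z=\prod(r_j+1)$, where the $r_j$ are the ranks of the simple factors of $S_k$. By Lang's theorem, $[H(\bbF_p):H(\bbF_p)^+]$ is at most the order of the center of $S(k)$, which is at most $z$. Hence
$$[\calH:\calH^+]\le|\Pi|\,z.$$

Choose a Borel subgroup $B\subset H$ and a maximal torus $T\subset B$ over $\bbF_p$. As $\bfG$ is smooth and affine, $T$ lifts to a subtorus $\bfT\subset\bfG$, whose normalizer is smooth \cite[Exp.~XI, 4.1 and 5.3]{SGA}. By Lang's theorem, the stabilizer of $(B,T)$ in $\bfG(\bbF_p)$ maps onto $\Pi$, and the kernel is the direct product of $T(\bbF_p)$ and a $p$-group. The inverse image of this stabilizer in $N_{\bfG}(\bfT)(\bbZ_p)$ therefore maps onto $\Pi$ and has a normal pro-$p$ subgroup of finite index prime to $p$. By the Schur--Zassenhaus theorem, it contains a finite group $\Gamma_0$ of order prime to $p$ mapping onto $\Pi$. Identify $\bar\bbQ_p$ with $\bbC$, and let $M=\Gamma_0\bfT(\bbC)$.

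The group $\Gamma_0\cap M^\circ$ lies in $\bfT(\bbZ_p)$ and so maps trivially to $\Pi$. Thus $|M/M^\circ|\ge|\Pi|$. The weights of $M^\circ$ on $\bbC^n$ are those of $T$ on $k^n$. They span the rational character space of $T$ and are stable under the Weyl group of $H$. By the Cauchy--Binet formula, the discriminant of the cocharacter lattice is at least the number of bases among these weights, which is at least $z$ by Lemma~\ref{bases}. Since also $2^{\dim T}\ge z$, we obtain
$$[\calH:\calH^+]\le\nu(M).$$

We now show that $\Span M\cap\Lie G=\Lie M$. For a large prime $\ell$, the group $\Gamma=\Gamma_0M^\circ[\ell]$ has the same span as $M$ and lies in $\bfG(\calO)$ for some unramified $\calO$. Let $A\subset M_n(k)$ be the span of its reduction. As $p\nmid|\Gamma|$, the algebra $A$ is semisimple and has the same dimension as $\Span\Gamma$. It is therefore spanned by the reduction of $\Span\Gamma\cap M_n(\calO)$, and
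$$\dim(\Span M\cap\Lie G)\le\dim(A\cap\bar L_k).$$
Let $\lambda$ be the sum of the positive coroots of $H/R$, regarded as a cocharacter of $T$. The image of $\Gamma$ in $\bfG(k)$ stabilizes $(B,T)$, so $A$ commutes with $\rho\circ\lambda$. By \eqref{iso}, an element of $A\cap\bar L_k$ is the image of an element of $\Lie H_k$ of $\lambda$-weight zero. As $\lambda$ is regular, such an element lies in $\Lie T_k+\Lie R_k$. On the other hand, $d\rho(\Lie R)\subset\fr_1$ for the flag fixed before Proposition~\ref{span}, and $A\cap(k\otimes\fr_1)$ is zero, being a nilpotent ideal of $A$. Thus $\dim(A\cap\bar L_k)\le\dim T$. Since $\Lie M\subset\Span M$, the desired equality follows.

As $M$ is reductive, it lies in a Levi subgroup of $G_\bbC$ \cite{Mo}, which is connected and semisimple. Proposition~\ref{volume}, applied to that subgroup, finishes the proof.
\end{proof}

Before stating the theorem, we give the examples which show how far it can go.

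\begin{prop}\label{examples}
In each of the following cases there is a closed subgroup $\calG\subset\GL_n(\bbZ_p)$ with connected Zariski closure $G$ such that $\Ndim(\calG)=\dim G$, and the index of $\calG$ in $\calH=G(\bbQ_p)\cap\GL_n(\bbZ_p)$ is as stated.
\begin{enumerate}
\item For $n\ge3$: $G$ is a form of $\SO_n$, and the index is $2^{n-1}$.
\item For $p\equiv1\pmod3$: $G\cong\SL_2^{\lfloor n/4\rfloor}$, and the index is at least $24^{\lfloor n/4\rfloor}$.
\item For exceptional $(n,p)$ with $n\ge4$: $G$ is almost simple, and the index is divisible by $p$. For $p=n+2$ it is $p^{(1/2+o(1))n^2}$.
\item For all $(n,p)$: $G$ is a one-dimensional torus, and the index is $p-1$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), let $G$ be the special orthogonal group of $\sum_ap^ax_a^2$. For $g\in G$ we have $(g^{-1})_{ab}=p^{b-a}g_{ba}$, so the elements of $\bar\calH$ are lower triangular with diagonal entries $\pm1$. All $2^{n-1}$ diagonal sign matrices of determinant $1$ occur. The Lie algebra is defined by $X_{ab}=-p^{b-a}X_{ba}$, so its integral elements reduce to exactly the strictly lower triangular matrices. Their Cayley transforms $(1+X)(1-X)^{-1}$ show that $\bar\calH^+$ is the full lower unitriangular group, of Nori dimension $\binom n2$. Take $\calG=\calH^+$.

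For (2), by taking products and adding trivial summands we reduce to $n=4$. Let $\Delta\subset\SL_2(\bbZ_p)$ be the binary tetrahedral group, of order $24$. As $\bbZ_p$ contains the cube roots of unity, the $\Delta$-module $\mathrm{Sym}^3\bbZ_p^2$ is a direct sum $\Lambda'\oplus\Lambda''$ of two modules of rank $2$. Embed $G=\SL_2$ in $\GL_4$ by means of a basis of $\Lambda=\Lambda'\oplus p\Lambda''$. Both $\Delta$ and $\calG:=\ker(\SL_2(\bbZ_p)\to\SL_2(\bbF_p))$ preserve $\Lambda$, so $[\calH:\calG]\ge24$. The action of $\calG$ on $\Lambda/p\Lambda$ factors through its quotient $\mathfrak{sl}_2(\bbF_p)$. This action is non-trivial, because $\Lambda'/p\Lambda'$ is not an $\mathfrak{sl}_2(\bbF_p)$-submodule of $\mathrm{Sym}^3\bbF_p^2$. As $\mathfrak{sl}_2(\bbF_p)$ is irreducible under $\Delta$, we get $|\bar\calG|=p^3$ and $\Ndim(\calG)=3$.

For (3), let $\Gamma\subset G(\bbF_p)$ be one of the inclusions
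$$A_p\subset\SO_{p-2}(\bbF_p),\qquad 2A_7\subset\Sp_4(\bbF_7),\qquad J_1\subset G_2(\bbF_{11}),$$
where $G$ is split over $\bbZ_p$ and acts in dimension $p-2$, $4$, or $7$; for $(8,11)$ add a trivial summand. Here $A_p$ is the alternating group, acting on the non-trivial composition factor of its permutation module. By \eqref{envelope}, applied to $G(\bbF_p)$, we have $\hat\Gamma\subset G_{\bbF_p}$. The Lie algebra of $G_{\bbF_p}$ is irreducible under the symmetric group in the first case \cite{Pe}, and under $\Gamma$ in the other two \cite{JLPW}. Since $\Lie\hat\Gamma$ is a non-zero submodule, $\hat\Gamma=G_{\bbF_p}$. Take for $\calG$ the inverse image of $\Gamma$ in $G(\bbZ_p)$. Its index is $|G(\bbF_p)|/|\Gamma|$, and $p^2$ divides $|G(\bbF_p)|$ but not $|\Gamma|$.

For (4), we may assume $n=2$. Let $G$ consist of the matrices
$$\begin{pmatrix}t^p&(t^p-t)/p\\0&t\end{pmatrix}.$$
Then $\calH$ is given by $t\in\bbZ_p^\times$, and the subgroup $\calG$ given by $t\in1+p\bbZ_p$ has reduction of order $p$.
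\end{proof}

\begin{thm}\label{main}
Let $p\ge n+2$ be prime, $\calG$ a closed subgroup of $\GL_n(\bbZ_p)$ with Zariski closure $G$, and $\calH=G(\bbQ_p)\cap\GL_n(\bbZ_p)$. Then $G/G^\circ$ has order prime to $p$, and
$$\Ndim(\calG)\le\dim\calG\le\dim G.$$
Suppose that $\Ndim(\calG)=\dim G$. Then:
\begin{enumerate}
\item $\calG$ is open in $\calH$, of index bounded in terms of $n$ and $p$.
\item If $(n,p)$ is not exceptional, then $\calG\supset\calH^+$. In particular, $[\calH:\calG]$ is prime to $p$.
\item If $(n,p)$ is not exceptional and $G^\circ/D$ is the largest toric quotient of $G^\circ$, then
$$[\calH\cap D(\bbQ_p):\calG\cap D(\bbQ_p)]\le2^{n-1}c^{s(G)}.$$
If, moreover, the radical of $G^\circ$ is unipotent, then
$$[\calH:\calG]\le2^{n-1}c^{s(G)}\le(2c)^n.$$
\end{enumerate}
\end{thm}

Each $n$ belongs to only finitely many exceptional pairs, so (1) and (3) give a constant $C_n$ valid for all $p\ge n+2$. The remaining assertion of \cite[Theorem~7]{La}, that $G/G^\circ$ has a normal abelian subgroup of bounded index, comes from Jordan's theorem and needs no condition on $p$. So all of that theorem holds for $p>n+1$.

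\begin{proof}
The group $\calG$ maps onto $G/G^\circ$, and $\calH^+\subset G^\circ(\bbQ_p)$ by Lemma~\ref{log}(2). Hence $G/G^\circ$ has order prime to $p$.

Let $G'$ be the derived group of $G^\circ$, and let $\calG'=\calG\cdot(\calH\cap G'(\bbQ_p))$. The algebraic hull of $\Lie\calG$ is $\Lie G$, so $\Lie\calG\supset\Lie G'$ by \cite[Corollary~7.9]{Bo}. Thus $\calG$ has finite index in $\calG'$. Since $\calG'$ contains $[\calH^+,\calH^+]$, Proposition~\ref{span} gives
$$\Ndim(\calG)\le\Ndim(\calG')\le\dim\gr_1\calG'\le\dim\calG'=\dim\calG\le\dim G.$$

For (1), fix $n$ and $p$. The closed subgroups of $\GL_n(\bbZ_p)$ form a compact space, the inverse limit of the finite sets of subgroups of the groups $\GL_n(\bbZ/p^m\bbZ)$. The condition $\dim\gr_m\calG\ge\Ndim(\calG)$ depends only on the image of $\calG$ modulo $p^{m+1}$, so it defines an open set. These sets increase with $m$, and by the inequality just proved they cover the space. Hence a single $m=m(n,p)$ works for all $\calG$. If $\Ndim(\calG)=\dim G$, then $\gr_i\calG=\gr_i\calH$ for all $i\ge m$. So $F_m\calG=F_m\calH$, and $[\calH:\calG]\le p^{mn^2}$.

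For (2), note that $\Ndim(\calH)\le\dim G=\Ndim(\calG)$. The envelopes of $\bar\calG$ and $\bar\calH$ are connected and one contains the other, so they coincide. By Proposition~\ref{nori}, $\bar\calG^+=\bar\calH^+$. Proposition~\ref{span} now applies to $\calG$ itself and gives $\dim\gr_1\calG\ge\dim G$. Therefore $F_1\calG=F_1\calH$, and $\calG\supset\calH^+$.

For (3), the group $D$ is generated by $G'$ and the unipotent radical of $G^\circ$. It is connected, its radical is unipotent, and $s(D)=s(G)$. Let $\calK=\calH\cap D(\bbQ_p)$ and $e=\dim G-\dim D$. The image $Q$ of $\calH^+$ in $(G^\circ/D)(\bbQ_p)$ is abelian and generated by images of residually unipotent elements. It is thus a pro-$p$ group, and each of its elements is such an image. By Lemma~\ref{log}(2) it is torsion-free, so $Q\cong\bbZ_p^e$. Now $U/(\bar\calK\cap U)$ is a subquotient of $Q$ killed by $p$, so its order is at most $p^e$. As $\calK\supset[\calH^+,\calH^+]$, Proposition~\ref{span} gives
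$$\Ndim(\calK)=\Ndim(\calH)-\log_p[U:\bar\calK\cap U]\ge\dim G-e=\dim D.$$
The opposite inequality has already been proved, so Proposition~\ref{index} applies to $D$ and yields $[\calK:\calK^+]\le2^{n-1}c^{s(G)}$. By (2), $\calK^+\subset\calG$, and the first bound follows. If the radical of $G^\circ$ is unipotent, then $D=G^\circ$ and $\calH=\calG\calK$, so $[\calH:\calG]=[\calK:\calG\cap\calK]$.
\end{proof}

\begin{thebibliography}{GHTT}

\bibitem[BZ]{BZ} H.~I. Blau and J. Zhang, Linear groups of small degree over fields of finite characteristic, \emph{J. Algebra} \textbf{159} (1993), 358--386.

\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[BS]{BS} A. Borel and J-P. Serre, Sur certains sous-groupes des groupes de Lie compacts, \emph{Comment. Math. Helv.} \textbf{27} (1953), 128--139.

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

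\bibitem[CHT]{CHT} A. Cadoret, C.~Y. Hui, and A. Tamagawa, Geometric monodromy---semisimplicity and maximality, \emph{Ann. of Math.} \textbf{186} (2017), 205--236.

\bibitem[Co]{Co} M.~J. Collins, On Jordan's theorem for complex linear groups, \emph{J. Group Theory} \textbf{10} (2007), 411--423.

\bibitem[FL]{FL} T. Finis and E. Lapid, An approximation principle for congruence subgroups, \emph{J. Eur. Math. Soc.} \textbf{20} (2018), 1075--1138.

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons, and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem[Gu]{Gu} R.~M. Guralnick, Small representations are completely reducible, \emph{J. Algebra} \textbf{220} (1999), 531--541.

\bibitem[GHTT]{GHTT} R. Guralnick, F. Herzig, R. Taylor, and J. Thorne, Appendix: Adequate subgroups, arXiv:1107.5993.

\bibitem[GHT]{GHT} R. Guralnick, F. Herzig, and P.~H. Tiep, Adequate groups of low degree, \emph{Algebra Number Theory} \textbf{9} (2015), 77--147.

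\bibitem[Is]{Is} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem[JLPW]{JLPW} C. Jansen, K. Lux, R. Parker, and R. Wilson, \emph{An atlas of Brauer characters}, Oxford Univ. Press, 1995.

\bibitem[La]{La} M. Larsen, P-adic Nori theory, arXiv:0905.2149; published as Exponential generation and largeness for compact $p$-adic Lie groups, \emph{Algebra Number Theory} \textbf{4} (2010), 1029--1038. Numbering refers to the arXiv version.

\bibitem[Lz]{Lz} M. Lazard, Sur les groupes nilpotents et les anneaux de Lie, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{71} (1954), 101--190.

\bibitem[Mo]{Mo} G.~D. Mostow, Fully reducible subgroups of algebraic groups, \emph{Amer. J. Math.} \textbf{78} (1956), 200--221.

\bibitem[No]{No} M.~V. Nori, On subgroups of $\GL_n(\bbF_p)$, \emph{Invent. Math.} \textbf{88} (1987), 257--275.

\bibitem[Pe]{Pe} M.~H. Peel, Hook representations of the symmetric groups, \emph{Glasgow Math. J.} \textbf{12} (1971), 136--149.

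\bibitem[Pr]{Pr} A.~A. Premet, Weights of infinitesimally irreducible representations of Chevalley groups over a field of prime characteristic, \emph{Math. USSR-Sb.} \textbf{61} (1988), 167--183.

\bibitem[Se]{Se} J-P. Serre, Sur la semi-simplicit\'e des produits tensoriels de repr\'esentations de groupes, \emph{Invent. Math.} \textbf{116} (1994), 513--530.

\bibitem[SGA]{SGA} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes II (SGA 3)}, Lecture Notes in Math. 152, Springer, 1970.

\bibitem[St]{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80, 1968.

\end{thebibliography}

\end{document}
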